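# Random quantum Ising chains with long-range correlated disorder: The bulk magnetization exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the disorder in a transverse-field Ising chain has correlations decaying as $r^{-\rho}$, $0<\rho<1$, the exponents $\psi$, $\nu$ and $x_s$ are known, but the bulk exponent $x_b$ has only been estimated numerically. Starting from the Hamiltonian, we prove that $x_b$ exists and equals an escape exponent of fractional Brownian motion. It is universal in a class containing Gaussian and binary disorder of any strength, and it governs the critical correlations and the spontaneous magnetization. We show that $0<x_b<\rho/2$ for every $\rho$, and that $\rho/2-x_b$ is of exact order $\rho^{3/2}$ as $\rho\to0$. This proves the asymptotic law expected by Rieger and Iglói and shows that its leading correction is non-analytic.

PACS numbers: 75.10.Nr, 75.10.Jm, 05.40.-a

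Quenched disorder drives the critical transverse-field Ising chain to an infinite-randomness fixed point, where rare samples dominate averages. For independent couplings Fisher's renormalization group yields all exponents, among them $x_b=(3-\sqrt5)/4$ [1]. Correlations decaying as $r^{-\rho}$ with $\rho<1$ are a relevant perturbation [2]. Rieger and Iglói [3] mapped this case to fractional Brownian motion (fBM). They found $\psi=1-\rho/2$, $\nu=2/\rho$ and the surface exponent $x_s=\rho/2$, which is the persistence exponent of fBM [4]. The bulk exponent they could only estimate numerically, through a Sinai walker [5]. They expected $x_b\le x_s$, and $x_b\simeq\rho/2$ for $\rho\to0$.

The later studies of this exponent known to us are also numerical. They concern the contact process with correlated rates [6] and chains with anticorrelated couplings [7]. For independent disorder $x_b$ is tied to the sign changes of the bottom of a Sinai valley [8], but that calculation needs a renewal structure, which fBM lacks. Here we treat the correlated chain rigorously and without renormalization.

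The model is
$$
{\cal H}=-\sum_i J_i\sigma^x_i\sigma^x_{i+1}-e^{\delta}\sum_i h_i\sigma^z_i ,\qquad J_i,h_i>0,\quad \delta\le0 . \tag{1}
$$
Let $m(L,\delta)$ be the ground-state value of $\sigma_0^x$ when the spins at $\pm L$ are fixed to $+1$. Let $C(r)$ be the limit $L\to\infty$ of $\langle\sigma_0^x\sigma_r^x\rangle$ at the critical point $\delta=0$. The Griffiths and GHS inequalities [9] apply through the Trotter formula, so both quantities are monotone in $L$.

Put $\epsilon=\rho/2$, $H=1-\epsilon$ and $\eta_i=\ln(J_i/h_i)$. Define the walk $U$ by $U(0)=0$ and $U(i+1)-U(i)=\eta_i$. We assume:

(i) The sequence $(J_i,h_i)$ is stationary, and $\ln J_0$, $\ln h_0$ have all moments.

(ii) The $\eta_i$ are associated, i.e. increasing events are positively correlated.

(iii) $U$ can be coupled to a two-sided fBM $B$, of Hurst index $H$ and any amplitude, so that for some $\kappa>0$ and all $p$
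$$
\|(U-B)(n)-(U-B)(n')\|_p\le C_p|n-n'|^{H-\kappa}. \tag{2}
$$

Below, $c$ and $C$ are positive constants that may change between lines. We shall prove that there is a number $x_b$, depending only on $\rho$ and defined in (11), such that
$$
[m(L,\delta)]_{\rm av}=\Lambda^{-x_b+o(1)}\quad\text{as}\quad\Lambda=\min\big(L,|\delta|^{-2/\rho}\big)\to\infty, \tag{3}
$$
$$
[C(r)]_{\rm av}=r^{-2x_b+o(1)} . \tag{4}
$$
The cases $\delta=0$ and $L=\infty$ are included in (3), so the spontaneous magnetization has exponent $\beta=2x_b/\rho$. We then show that for every $\rho_1<1$
$$
\frac1{1+C\sqrt\rho}\;\le\;\frac{2x_b(\rho)}{\rho}\;\le\;1-c\,(1-\rho)\sqrt\rho\qquad(0<\rho\le\rho_1), \tag{5}
$$
where $c$ is absolute and $C$ depends only on $\rho_1$.

The usual models satisfy the assumptions. Let $g_i$ be a stationary standard Gaussian sequence with covariance $0\le G(r)\le C|r|^{-\rho}$ and spectral density ${\rm const}\cdot|q|^{\rho-1}(1+O(|q|^\kappa))$ near $q=0$, with $\kappa$ small. Take $h_i=1$ and $\eta_i=\Phi(g_i)$, where $\Phi$ is nondecreasing, nonconstant, centered and has all moments. This covers Gaussian $\ln J_i$ and binary $J_i=\lambda^{\pm1}$.

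Here (ii) follows from Pitt's theorem that Gaussian variables with nonnegative covariances are associated [10]. For (iii), build $\sum g_i$ and an fBM from the same white noise in their spectral representations. Their difference over $n$ steps has variance at most $C+C\int_0^1\min(n^2q^2,1)q^{\rho-3+2\kappa}dq=O(n^{2H-2\kappa})$. The linear Hermite coefficient of $\Phi$ is positive. The rest of $\Phi$ has Hermite rank at least two, so its sum has $L^p$ norm at most $C_p(\sum_{i,j\le n}G(i-j)^2)^{1/2}$ [11]. This is a smaller power of $n$ than $n^H$.

We begin with two bounds valid in every sample, absorbing $e^\delta$ into $h_i$ for the moment. Regard an interval of sites $[x,y]\ni0$ as a point $(x,y)$ of a lattice quadrant. Points with $x=-L$ or $y=L$ form the boundary. Give the edges the weights
$$
t_{(x,y),(x,y+1)}=J_yP_{xy},\qquad t_{(x,y),(x-1,y)}=J_{x-1}P_{xy},\qquad P_{xy}=\frac{\prod_{i=x}^{y-1}J_i}{\prod_{i=x}^{y}h_i}. \tag{6}
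$$
Then for any path $\Gamma$ from $(0,0)$ to the boundary, and any $-L<a\le0\le b<L$,
$$
\exp\Big(-\frac12\sum_{e\in\Gamma}t_e^{-2}\Big)\;\le\; m\;\le\sum_{e\ {\rm leaving}\ [a,0]\times[0,b]}t_e . \tag{7}
$$
The lower bound plays the role in the bulk that Peschel's formula [12] plays at the surface. The proofs do not require the two halves of the chain to have equal length.

For the upper bound, fix the spins at $a-1$ and $b+1$, which raises $m$. This leaves the free chain ${\cal H}_0$ on $[a,b]$ with longitudinal fields $J_{a-1}$ and $J_b$ at its ends. By GHS, $m$ is at most its linear response to these fields. The operator
$$
{\cal X}=\sum_{k=a}^bP_{kb}\,\sigma_k^y\prod_{j=k+1}^b\sigma_j^z
$$
satisfies $[{\cal H}_0,{\cal X}]=2i\sigma_b^x$, because the commutator telescopes. The response to the right field is therefore
$$
2J_b\,{\rm Re}\,\langle\sigma_0^x({\cal H}_0-E_0)^{-1}\sigma_b^x\rangle=J_b\,{\rm Im}\,\langle\sigma_0^x{\cal X}\rangle .
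$$
Terms with $k>0$ commute with $\sigma_0^x$ and have real expectation. The others give at most $J_b\sum_{k\le0}P_{kb}$. The left field is treated in the same way.

For the lower bound, pass to the dual spins $\tau_i^z=\sigma^x_i\sigma^x_{i+1}$, $-L\le i<L$. They form a free chain with fields $J_i$ and bonds $h_i$, and $\sigma_0^x=\prod_{i<0}\tau_i^z$. Let $D$ be the bidiagonal matrix with $D_{ii}=J_i$ and $D_{i-1,i}=-h_i$. By Wick's theorem, $m$ is the determinant of the block $i,j<0$ of $(DD^T)^{-1/2}D$ [13].

Let $D_-$ and $D_+$ be the diagonal blocks of $D$ for $i<0$ and $i\ge0$. Put $A=D_-D_-^T$ and $A'=D_+^TD_+$. By the Schur complement formula, the block $i,j<0$ of $(DD^T+\omega^2)^{-1}$ is
$$
(A+\omega^2+g_\omega e_{-1}e_{-1}^T)^{-1},\qquad g_\omega=h_0^2\omega^2\,e_0^T(A'+\omega^2)^{-1}e_0 .
$$
Integrating over $\omega$, and using that $D$ is block triangular, we get $m=\det T$ with
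$$
T=\int_0^\infty S_\omega(1+v_\omega v_\omega^T)^{-1}S_\omega\,d\omega .
$$
Here $S_\omega^2=\frac2\pi A^{1/2}(A+\omega^2)^{-1}$ and $v_\omega=g_\omega^{1/2}(A+\omega^2)^{-1/2}e_{-1}$. Since $\int S_\omega^2d\omega=1$, operator convexity of the inverse gives $T^{-1}\le1+\int S_\omega v_\omega v_\omega^TS_\omega\, d\omega$. Hence
$$
-\ln m\le{\rm Tr}\,(T^{-1}-1)\le\int_0^\infty\|S_\omega v_\omega\|^2d\omega=\frac{h_0^2}2\iint\frac{d\mu(\lambda)\,d\mu'(\lambda')}{(\lambda+\lambda')^2}, \tag{8}
$$
where $\mu$ and $\mu'$ are the spectral measures of $A^{1/2}$ in $e_{-1}$ and of $A'^{1/2}$ in $e_0$. We used $\int_0^\infty\omega^2(\omega^2+\lambda^2)^{-2}(\omega^2+\lambda'^2)^{-1}d\omega=\pi/[4\lambda(\lambda+\lambda')^2]$.

Replacing $(\lambda+\lambda')^2$ by $\lambda^2+\lambda'^2$ yields
$$
-2\ln m\le\sup_F\frac{h_0^2F(-1,0)^2}{\langle F,(A\otimes1+1\otimes A')F\rangle}=\sup_u\frac{u(0,0)^2}{\sum_et_e^2(\nabla_eu)^2}. \tag{9}
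$$
The equality is the substitution $F(x-1,y)=P_{xy}u(x,y)$, with $u=0$ on the boundary. The Cauchy–Schwarz inequality along $\Gamma$ completes the proof of (7).

Thus a spin orders if an interval can be grown around it, one end at a time, while staying ferromagnetic on balance. We next define the corresponding exponent for fBM. For real $a<0<b$ let $\partial(a,b)=(\{a\}\times[0,b])\cup([a,0]\times\{b\})$, and consider the escape event
$$
{\cal E}(s,t)=\big\{\text{whenever }|a|,b\in[s,t],\text{ some }(x,y)\in\partial(a,b)\text{ has }B(y)-B(x)\ge0\big\}. \tag{10}
$$
It is increasing in the increments of $B$. These have positive covariances, so Pitt's theorem applies. The event
$$
{\cal G}_t=\Big\{\max_{[0,t]}B\ge\max_{[-t,0]}B,\ \ \min_{[-t,0]}B\le\min_{[0,t]}B\Big\}
$$
is the intersection of two increasing events of probability $1/2$. It supplies the point required in (10) whenever $t$ lies between $|a|$ and $b$. Hence ${\cal E}(s,t)\cap{\cal G}_t\cap{\cal E}(t,t')\subset{\cal E}(s,t')$. By self-similarity the positive, monotone function $\frac14\Pr{\cal E}(1,t)$ is supermultiplicative, so the limit
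$$
x_b(\rho)=-\lim_{t\to\infty}\frac{\ln\Pr{\cal E}(1,t)}{\ln t} \tag{11}
$$
exists and is finite.

Small margins do not change this exponent. Fix $\gamma$ with $\max(0,H-\kappa)<\gamma<H$. Define ${\cal E}_k$ by replacing the lower bound $0$ in (10) with $k(|x|^\gamma+y^\gamma)$. We remove the margin by a Cameron–Martin shift, as in [14].

The function $\chi(x)={\rm Cov}(B(x),B(1)-B(-1))$ is odd and increasing, and $\chi(2^{-j}\cdot)$ has Cameron–Martin norm $C2^{-jH}$. So $\varphi=\sum_{j\ge0}2^{j\gamma}\chi(2^{-j}\cdot)$ has finite norm, and $\varphi(y)\ge cy^\gamma$ for $y\ge1$. Adding a fixed multiple of $\varphi$ maps ${\cal E}_{-|k|}$ into ${\cal E}$, and ${\cal E}$ into ${\cal E}_{|k|}$. By Hölder's inequality, such a shift or its inverse turns a probability $P$ into at most $C_pP^{1/p}$, for any $p>1$. Thus for each real $k$, uniformly in $s\ge1$,
$$
\Pr{\cal E}_k(s,t)=(t/s)^{-x_b+o(1)}\qquad(t/s\to\infty). \tag{12}
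$$

We can now derive (3). Let $\ell=\lceil\Lambda^\alpha\rceil$ with $\alpha$ small, and call a quantity negligible if it decays faster than every power of $\ell$. Let ${\cal A}$ be the event that, for all integers $n$, each of
$$
|U(n)-B(n)|,\quad|\ln h_n|,\quad|\ln J_n|,\quad\sup_{|t-n|\le1}|B(t)-B(n)|
$$
is at most $\max(|n|,\ell)^\gamma$. By (i), (iii) and Markov's inequality, $\Pr{\cal A}^c$ is negligible.

Write $U_\delta(x)=U(x)+|\delta|x$, likewise $B_\delta$, and $w=|x|^\gamma+y^\gamma+\ell^\gamma$. On ${\cal A}$, every edge $e$ at $(x,y)$ satisfies
$$
|\ln t_e-U_\delta(y)+U_\delta(x)|\le C_0w,\qquad|(U-B)(y)-(U-B)(x)|\le C_0w. \tag{13}
$$
Rounding a real point $(x,y)$ to the lattice also changes $B(y)-B(x)$ by only $O(w)$.

For the upper bound in (3), put $L'=\min(L,|\delta|^{-1/(1-\gamma)})$, so that $|\delta x|\le|x|^\gamma$ for $|x|\le L'$. Suppose that ${\cal A}$ holds and ${\cal E}_{-k}(\ell,L'/2)$ fails, with $k$ a large constant. By (13), all edges leaving some rectangle have $t_e\le e^{-\ell^\gamma}$, so $m$ is negligible by (7). Hence (12) gives $[m]_{\rm av}\le(L'/\ell)^{-x_b+o(1)}$. Now let $\alpha\to0$ and $\gamma\to H$.

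For the lower bound we construct a path, with estimates uniform in $L<\infty$. Call a lattice point open if $B_\delta(y)-B_\delta(x)\ge k_0w$, where $k_0=2C_0+1$. This means
$$
f(y)-f(x)\ge k_0\ell^\gamma,\qquad f(x)=B_\delta(x)-k_0\,{\rm sgn}(x)|x|^\gamma .
$$
Let ${\cal G}'$ be the event that $f$, restricted to the integers, satisfies both inequalities of ${\cal G}_\ell$ with margin $k_0\ell^\gamma$. It is increasing. Since $\ell^\gamma=o(\ell^H)$ and the extrema of $B$ are almost surely unique, $\Pr{\cal G}'\ge1/5$ for large $\ell$. On ${\cal G}'$ the square $[-\ell,0]\times[0,\ell]$ contains an open row and an open column.

Suppose their open cluster misses the boundary. Its projections are then $[a+1,0]$ and $[0,b-1]$, with $\ell<|a|,b\le L$. Let $x^*$ minimize $f$ on the first projection and $y^*$ maximize $f$ on the second. The column $\{x^*\}\times[0,b-1]$ is open and meets the cluster, so it belongs to the cluster. Therefore $(x^*,b)$ is closed, and so is $(x,b)$ for all $a<x\le0$. Likewise $(a,y)$ is closed for $0\le y<b$. The corner is closed too, since $f(b)<f(y^*)$ and $(a,y^*)$ is closed.

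On ${\cal A}$ and for large $k$, this contradicts ${\cal E}^\delta_k(\ell,L)$, the event ${\cal E}_k(\ell,L)$ for $B_\delta$. So ${\cal A}\cap{\cal G}'\cap{\cal E}_k^\delta(\ell,L)$ implies the following event ${\cal J}$, which is increasing in $\eta$: some path joins $\{0\}\times[0,\ell]$ to the boundary with $U_\delta(y)-U_\delta(x)\ge(C_0+1)w$ at every point.

To estimate its probability put $\xi=|\delta|^{-2/\rho}$. The event ${\cal E}_k^\delta(\ell,L)$ contains
$$
{\cal E}_k(\ell,\min(L,K\xi))\cap\{\pm B_\delta(\pm y)\ge ky^\gamma\text{ for all }y\ge K\xi\},
$$
because a rectangle with a side longer than $K\xi$ can use the point $(0,b)$ or $(a,0)$. The second event is increasing, and imposes no condition if $\delta=0$. As $|\delta|\xi=\xi^H$, scaling shows that its probability is at least $1/2$ for a large constant $K$. Pitt's theorem and (12) give $\Pr{\cal J}\ge(\Lambda/\ell)^{-x_b+o(1)}$.

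It remains to join this path to the origin along the axis. On ${\cal A}$ the walk is within $o(\ell^H)$ of $B$ on $[0,2\ell]$. So its minimum there lies in $[0,\ell]$ with probability tending to $1/2$. Stationarity then gives
$$
\Pr(U\ge0\text{ on }[0,\ell])\ge\frac1{3(\ell+1)} .
$$
Choose $c_0>0$ with $\Pr(\eta_0\ge c_0)>0$, and put $N=\lceil c_0^{-1}\ln\ell\rceil$. Let ${\cal I}$ be the event that $\eta_0,\dots,\eta_{N-1}\ge c_0$ and $U\ge U(N)$ on $[N,N+\ell]$. By (ii), $\Pr{\cal I}\ge\ell^{-C}$, with $C$ independent of $\alpha$.

On ${\cal I}$ the axis contributes at most $\sum_{y=1}^\ell e^{-2U(y)}\le C$ to $\sum t_e^{-2}$. On ${\cal A}\cap{\cal J}$ the rest of the path contributes at most $4\sum_{x,y}e^{-2w}\le C$. Thus (7) gives $m\ge c$ on ${\cal A}\cap{\cal I}\cap{\cal J}$. By (ii) this event has probability at least $\ell^{-C}(\Lambda/\ell)^{-x_b+o(1)}$. Letting $\alpha\to0$ proves (3).

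We turn to the correlation function, taking $\ell=\lceil r^\alpha\rceil$. Fix the spins at distance $t=\lfloor r^{1-\alpha}\rfloor$ from $0$ and from $r$. This bounds $C(r)$ by a product of two magnetizations. Up to negligible terms, its average is at most the probability that ${\cal E}_{-k}(\ell,t/2)$ occurs around both sites.

The Gaussian spaces spanned by the increments of $B$ in the two windows have maximal correlation $\vartheta=O((t/r)^\rho)$ [15]. Nelson's hypercontractive inequality [16] states that events measurable with respect to two such spaces obey $\Pr({\cal F}\cap{\cal F}')\le(\Pr{\cal F}\,\Pr{\cal F}')^{1/(1+\vartheta)}$. Together with (12) and $\alpha\to0$, this gives the upper bound in (4).

For the lower bound, assume that ${\cal A}\cap{\cal I}\cap{\cal J}$, with $L=r$, holds around both sites. Assume also the increasing event
$$
U(y)-U(x)\ge(y-x)r^{H-1}-r^H/4\qquad(-3r\le x\le y\le3r). \tag{14}
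$$
Its probability is bounded below, by scaling and the full support of fBM. By (ii), all these events occur together with probability at least $\ell^{-C}r^{-2x_b+o(1)}$. We show that they imply $C(r)\ge c$.

Fix the spins at $\pm3r$ and replace the two outermost bonds by $s=e^{-r^H}$. Both paths end at intervals of length at least $r$. By (14), enlarging these intervals continues the paths to the new boundary through edges with $t_e\ge e^{r^H/2}$. So (7) gives $\langle\sigma_0^x\rangle,\langle\sigma_r^x\rangle\ge c$ in the ground state $\Psi$ of this chain.

Compare it with the free chain $s=0$, whose lowest states $|0\rangle,|1\rangle$ have opposite parity. Its single-particle energies $\Delta_1\le\Delta_2\le\dots$ are twice the singular values of the bidiagonal matrix with diagonal $h_i$ and off-diagonal $J_i$. Deleting one row and one column leaves a bidiagonal matrix with diagonal $J_i$. The nonzero entries of its inverse have modulus $e^{U(i)-U(j)}/h_i$ with $i<j$. Interlacing and (14) therefore give $\Delta_2\ge e^{-r^H/2}$.

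By the variational principle, the mean excitation energy of $\Psi$ in the free chain is at most $2s$. Hence $\Psi=a_0|0\rangle+a_1|1\rangle+o(1)$, and
$$
\langle\sigma_i^x\rangle_\Psi=2a_0a_1M_i+o(1),\qquad M_i=\langle1|\sigma_i^x|0\rangle .
$$
So $M_0$ and $M_r$ have the same sign, and $|M_0|$, $|M_r|$, $|a_1|$ are bounded below. The last bound implies $\Delta_1\le Cs$. At imaginary time $\tau=e^{3r^H/4}$ the free chain thus has $\langle\sigma_i^x(\tau)\sigma_j^x\rangle=M_iM_j+o(1)$. Griffiths' inequalities give
$$
C(r)\ge\langle\sigma_0^x(\tau)\sigma_0^x\rangle\,\langle\sigma_0^x(\tau)\sigma_r^x\rangle=M_0^3M_r+o(1)\ge c,
$$
which completes the proof of (4).

Next we bound the exponent from above. If $B(t)-B(-t)\ge0$ for all $t\in[1,e^n]$, then ${\cal E}(1,e^n)$ holds, since every $\partial(a,b)$ meets the line $y=-x$. The persistence of this odd part of fBM was compared with that of an Ornstein–Uhlenbeck (OU) process by Krug et al. [17]. That comparison gives $x_b\le\epsilon$, and we sharpen it.

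The correlation coefficient $R(u)$ of the odd part, at two times with ratio $z=e^{-u}$, satisfies
$$
e^{\epsilon u}R(u)=4^{-H}\big[(1+z)^{2H}-(1-z)^{2H}\big]/z .
$$
The right side equals 1 at $z=1$. All its Taylor coefficients except the constant are nonpositive, and that of $z^2$ is at most $-\rho(1-\rho)/6$. Since $1-z^2\ge\frac34\min(u,1)$,
$$
R(u)\ge e^{-\epsilon u}\big(1+\zeta\rho\min(u,1)\big),\qquad\zeta=(1-\rho)/8 . \tag{15}
$$

Let $W(s)$ be Brownian motion in the time $s=t^\rho$. Let $\overline W$ be its linear interpolation between the points $s_j=e^{\rho j}$, and damp the bridges by setting
$$
Y=\overline W+\sqrt{1-\zeta}\,(W-\overline W).
$$
Then ${\rm Cov}(Y(s),Y(s'))\le\min(s,s')$ and ${\rm Var}\,Y(s)\ge s(1-\zeta\tanh\frac\rho4)$. So the correlation coefficient of $Y$ obeys $R_Y\le e^{-\epsilon u}(1+\zeta\rho)$.

As a quadratic form, the covariance of $Y$ lies between $1-\zeta$ and $1$ times that of $W$. Writing $1-R_Y^2$ as a normalized regression error gives $1-R_Y^2\ge(1-\zeta)(1-e^{-\rho u})$. For $u\le1$ this implies $R_Y\le e^{-\epsilon u}(1+\zeta\rho u)$. Thus $R_Y\le R$ everywhere. By Slepian's lemma [18], $\Pr{\cal E}(1,e^n)\ge\Pr(Y\ge0\text{ on }[1,s_n])$.

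The variables $X_j=W(s_j)/\sqrt{s_j}$ form a stationary reversible Markov chain. Given $X_j=x>0$ and $X_{j+1}=x'>0$, the process $Y$ stays positive in between with probability
$$
1-\exp\Big(-\frac{xx'}{(1-\zeta)\sinh\epsilon}\Big).
$$
The probability that $Y\ge0$ on $[1,s_n]$ is therefore $\langle1,{\cal K}_\zeta^n1\rangle$, where ${\cal K}_\zeta$ is a symmetric operator with positive kernel on the Gaussian $L^2(0,\infty)$. Its growth factor is at least the Rayleigh quotient of the function $x$. To see this, truncate $x$ and apply Jensen's inequality to its spectral measure for even $n$.

For $\zeta=0$ the quotient is $e^{-\epsilon}$, because stopped Brownian motion is a martingale. For $\zeta>0$ the kernel is larger everywhere. On the square $x,x'\in[\sqrt\epsilon,2\sqrt\epsilon]$, of area $\epsilon$, the joint density is at least $c/\sqrt\epsilon$, the product $xx'$ is at least $\epsilon$, and the bridge probability gains at least $c\zeta$. Hence
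$$
e^{-x_b}\ge e^{-\epsilon}+c\,\zeta\,\epsilon^{3/2}, \tag{16}
$$
which is the upper bound in (5).

The lower bound in (5) must control all ways of growing the interval at once. We separate a slow mode common to all of them, in analogy with the radial part of the planar free field [19]. An OU limit for $H\to1$ appears in a related persistence problem in [20]. From here on, constants depend only on $\rho_1$.

Normalize $B$ so that its derivative has covariance $|x-y|^{-\rho}$. With $M=\max(|x|,|y|)$, the binomial series reads
$$
|x-y|^{-\rho}=M^{-\rho}+\sum_{j\ge1}\frac{\rho(\rho+1)\cdots(\rho+j-1)}{j!}\,(xy)^jM^{-\rho-2j}. \tag{17}
$$
Every term is positive semidefinite, because $M^{-p}=\min(|x|^{-p},|y|^{-p})$. So we may write
$$
B(t)=\int_0^t|x|^{-\epsilon}X(-\ln|x|)\,dx+Z(t). \tag{18}
$$
Here $X$ is the stationary OU process with covariance $e^{-\epsilon|u-u'|}$. The process $Z$ is independent of $X$ and $H$-self-similar, and the sum in (17) is the covariance of its derivative.

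That sum has modulus at most $C\epsilon M^{-\rho}z(1-z)^{-(1+\rho_1)/2}$, where $z=\min(|x|,|y|)/M$. Integrating, we find for $|s|,|t|\le1$
$$
{\rm Var}(Z(t)-Z(s))\le C\epsilon|t-s|,\qquad|{\rm Cov}(Z(s),Z(t))|\le C\epsilon|s|^{2H}\big(1+\ln|s|^{-1}\big).
$$
Put $Z^*(u)=e^{Hu}\sup_{|t|\le e^{-u}}|Z(t)|$. By the first estimate and the Sudakov–Fernique inequality [18], its mean is at most $C\sqrt\epsilon$. By the second, the variables in the suprema at $u$ and $u'$ have covariance at most $C\epsilon e^{-|u-u'|/3}$.

Let $u_1,\dots,u_j$ be at mutual distance at least 1. Then $\sum_iZ^*(u_i)$ is the supremum of a Gaussian family with variances at most $C\epsilon j$. Borell's inequality [18] gives, for all sufficiently large $\theta$,
$$
\Pr\big(Z^*(u_i)\ge\theta\sqrt\epsilon\ \text{ for all }i\le j\big)\le e^{-c\theta^2j}. \tag{19}
$$

Apply (10) with $-a=b=e^{-u}$ and insert (18). With $X_+=\max(X,0)$, the event ${\cal E}(e^{-n},1)$ implies
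$$
\int_0^\infty e^{-Hv}(X+X_+)(u+v)\,dv+2Z^*(u)\ge0\qquad(0\le u\le n). \tag{20}
$$
Let $d=K\sqrt\epsilon$, with $K$ a large constant, and let $d'=10^{-4}d$. Call $u$ a trap if $X(u+v)\le d'(v/8-1)$ for all $v\ge0$. At a trap the integral in (20) is at most $-d'/2$, so $Z^*(u)\ge d'/4$. By (19), if $X$ has $j$ traps in $[0,n]$ at mutual distance at least 1, then
$$
\Pr\big({\cal E}(e^{-n},1)\mid X\big)\le p_K^{\,j}, \tag{21}
$$
where $p_K\to0$ as $K\to\infty$, uniformly in $\rho\le\rho_1$.

We need to know how soon $X$ falls to $-d$. For $0<\beta_0<1$ the function
$$
F(x)=\int_0^\infty\big(1-e^{-xs-s^2/2}\big)s^{-1-\beta_0}ds
$$
is increasing and concave. Integration by parts gives $F''-xF'=-\beta_0F$. Moreover $F(0)\ge1/(3\beta_0)$ and $F'(-2d)\le4e^{2d^2}/(1-\beta_0)$. Hence $F(-2d)\ge0$ for the choice
$$
\beta_0=\big(1+24\,d\,e^{2d^2}\big)^{-1}. \tag{22}
$$
Put $\lambda=\beta_0\epsilon$, and let $\tau$ be the first time at which $X\le-d$. The generator of $X$ is $\epsilon(\partial_x^2-x\partial_x)$, so optional stopping gives $\mathbb E_xe^{\lambda\tau}\le F(x)/F(-d)$ for $x\ge-d$. By concavity, for all $x$,
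$$
g(x):=\mathbb E_xe^{\lambda\tau}\le1+(x+d)_+/d . \tag{23}
$$

Now start $X$ at some $x\le-d$. From (23) we get $e^\lambda\mathbb E_xg(X(1))\le6$ when $K\ge2$. Let $V$ be the first time $v$ at which $X(v)$ exceeds $d'(v/8-1)$, so that $V=\infty$ means a trap. In terms of the standard Brownian motion $W$ that drives $X$,
$$
X(v)\le-de^{-v/2}+2\sqrt{2\epsilon}\,\sup_{[0,v]}|W| .
$$
Also $de^{-v/2}+d'(v/8-1)\ge d'(1+v)/17$, as one checks separately for $v\le16$ and $v\ge16$. Hence $\Pr_x(j\le V<j+1)\le4e^{-cK^2(j+1)}$ for $j\ge0$. Since $g(X(V))\le2+V$, we can fix $K$, depending only on $\rho_1$, so that
$$
p_K\,e^\lambda\,\mathbb E_xg(X(1))+\mathbb E_x\big[e^{\lambda V}g(X(V));V<\infty\big]\le\tfrac12\qquad(x\le-d). \tag{24}
$$

Whether a time is a trap depends on the future, so we sum over both alternatives. To each finite word $\mathsf w$ in the letters "wait" and "cross" attach a stopping time $T_{\mathsf w}$. The empty word has $T=\tau$. The letter "wait" lets one unit of time pass. The letter "cross" lets the time $V$ pass, measured from the current moment. After either letter we continue to the next time at which $X\le-d$.

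For a given path of $X$, choose "wait" at traps and "cross" otherwise, until the time exceeds $n$. By continuity this takes finitely many steps. Applying (21) to the resulting word, and then adding all other words, gives
$$
\Pr\big({\cal E}(e^{-n},1)\mid X\big)\le\sum_{\mathsf w}p_K^{\,\#{\rm waits}(\mathsf w)}\,e^{\lambda(T_{\mathsf w}-n)}\,\mathbf 1_{\{T_{\mathsf w}<\infty\}} .
$$
By the strong Markov property and (24), the words of length $j$ contribute at most $2^{-j}e^{-\lambda n}\,\mathbb E\,g(X(0))$ to the expectation. Therefore $x_b\ge\beta_0\epsilon$. With $d=K\sqrt\epsilon$ in (22), this is the lower bound in (5).

A few remarks are in order. (a) By (5), $x_b<x_s$ and $\beta<\beta_s=1$ hold strictly for all $0<\rho<1$. Since $1-\beta$ is of exact order $\sqrt\rho$, the bulk exponent $\beta$ leaves the surface value with infinite slope. (b) The cluster moment exponent $\phi=(1-x_b)/\psi$ of the scaling theory in [3] exceeds 1 by an amount of exact order $\rho^{3/2}$. (c) For $\rho\le(3-\sqrt5)/2$, (5) places $x_b$ strictly below Fisher's value, which confirms in that range that correlations enhance bulk order. (d) We have obtained neither a closed form for $x_b(\rho)$ nor the coefficient of $\rho^{3/2}$. Monotonicity in $\rho$, the limit $\rho\to1$, the paramagnetic phase and higher dimensions are not treated here.

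In conclusion, the remaining exponent of the long-range correlated quantum Ising chain is the escape exponent (11). It controls the finite-size magnetization, the spontaneous magnetization and the critical correlations for all disorder obeying (i)–(iii), however weak. As $\rho\to0$ it equals $\rho/2$ minus a term of exact order $\rho^{3/2}$. That term comes from the freedom of a bulk spin to gather order from both sides.
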